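\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\Ex}{\mathsf E\,}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Maximum principles and capacitary measures]{On the role of the maximum principles in the theory of inner and outer capacitary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 31C15}
\keywords{Inner and outer capacitary measures, perfect kernels, first and second maximum principles, strong subadditivity, logarithmic kernel}

\begin{document}

\begin{abstract}
Zorii gave six characterizations of the inner equilibrium measure of an arbitrary set in a locally compact space, for a perfect kernel obeying both Frostman's maximum principle and the domination principle. We show that three of them need neither principle, that each of the others needs only one, and that the same is true of outer measures, with no restriction on the space and no measurability of the set. Our main result is a converse: under two nondegeneracy conditions, neither of which can be omitted, the six characterizations hold for all sets if and only if both principles hold. The proof also yields a converse to Choquet's theorem on strong subadditivity. For the logarithmic kernel on a disc of radius $r<1$, all six characterizations turn out to be valid precisely when $r\le e^{-2}$.
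\end{abstract}

\maketitle

\section{Introduction}

The equilibrium measure of a {\it compact\/} set in $\mathbb R^n$ is obtained, following O.~Frostman \cite{Fr}, by minimizing the energy over a vaguely compact class. {\it Arbitrary\/} sets became accessible through the Hilbert space method of H.~Cartan \cite{Ca}, which B.~Fuglede \cite{F1,F2} carried over to consistent kernels on a locally compact space $X$.

In this setting N.~Zorii \cite[Theorem~1.1]{Z} found six characterizations of the inner equilibrium measure of an arbitrary set. She derived them from the theory of balayage, and assumed for this reason both {\it Frostman's maximum principle\/} and the {\it domination principle}. Her later work treats external fields \cite{Z2}, as well as balayage and pseudo-balayage of measures of infinite energy \cite{Z3,Z4}; maximum principles enter there as sufficient conditions. In the present work we ask which of the two principles each characterization really requires.

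Let $\kappa$ be a perfect kernel on $X$ (see Sect.~\ref{s-pre} for the terminology). We write $\kappa\mu$ for the potential of $\mu$, $\|\mu\|^2$ for its energy, and $\E^+$ for the cone of positive measures of finite energy. For $A\subset X$, the measures in $\E^+$ concentrated on $A$ form a cone $\E^+_A$, whose strong closure is denoted by $\E'_A$. Put
\begin{gather*}
G(\mu):=2\mu(X)-\|\mu\|^2,\qquad
\widehat{\E}'_A:=\{\mu\in\E'_A:\ \kappa\mu\le1\ \text{$\mu$-a.e.}\},\\
\Gamma^+_A:=\{\nu\in\E^+:\ \kappa\nu\ge1\ \text{n.e.\ on $A$}\}.
\end{gather*}
When the inner capacity $c_*(A)$ is finite, $\Gamma^+_A$ has exactly one element of least energy, the {\it inner capacitary measure\/} $\gamma_A$. Zorii's characterizations are the following; we split the last one into two parts. The symbol $K\uparrow A$ refers to the directed family of all compact subsets of $A$.
\begin{itemize}
\item[(a)] $\kappa\gamma_A\le\kappa\nu$ on $X$ for all $\nu\in\Gamma^+_A$, and no other element of $\Gamma_A^+$ has this property.
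\item[(b)] The maximum of $G$ over $\E'_A$ is $c_*(A)$, attained at $\gamma_A$ and nowhere else.
\item[(c)] The maximum of $\mu(X)$ over $\widehat{\E}'_A$ is $c_*(A)$, attained at $\gamma_A$ and nowhere else.
\item[(d)] $\mu\in\E'_A$ satisfies $\mu(X)\ge\|\mu\|^2\ge c_*(A)$ if and only if $\mu=\gamma_A$.
\item[(e)] $\mu\in\E'_A$ satisfies $\kappa\mu=1$ n.e.\ on $A$ if and only if $\mu=\gamma_A$.
\item[(f$_1$)] $\gamma_A$ is the strong and the vague limit of $\gamma_K$ as $K\uparrow A$.
\item[(f$_2$)] $\mu\in\E^+$ satisfies $\kappa\gamma_K\uparrow\kappa\mu$ on $X$ as $K\uparrow A$ if and only if $\mu=\gamma_A$.
\end{itemize}

The converse assertions below, and only these, involve two nondegeneracy hypotheses.
\begin{itemize}
\item[(H$_1$)] {\it Every nonempty open set has positive capacity.}
\item[(H$_2$)] {\it For every finite set $F\subset X$, $\kappa\gamma_F<1$ n.e.\ on $X\setminus F$.}
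\end{itemize}
Note that (H$_2$) is automatic if $\kappa$ is infinite on the diagonal, for then $\gamma_F=0$.

\begin{theorem}\label{main}
Let $\kappa$ be a perfect kernel on a locally compact space $X$.
\begin{itemize}
\item[{\rm(I)}] Assertions {\rm(b)}, {\rm(c)}, {\rm(d)}, {\rm(f$_1$)} hold for every $A\subset X$ with $c_*(A)<\infty$. Moreover,
\begin{equation}\label{stab}
\|\mu-\gamma_A\|^2\le c_*(A)-G(\mu)\quad\text{for all $\mu\in\E'_A$}.
\end{equation}
\item[{\rm(II)}] Frostman's maximum principle implies {\rm(e)} for every such $A$. Conversely, if {\rm(H$_1$)} is fulfilled and {\rm(e)} holds for all compact sets, then Frostman's maximum principle holds.
\item[{\rm(III)}] The domination principle implies {\rm(a)} and {\rm(f$_2$)} for every such $A$. Conversely, let {\rm(H$_2$)} and Frostman's maximum principle be fulfilled. If one of {\rm(a)}, {\rm(f$_2$)} holds for all compact sets, then the domination principle holds.
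\end{itemize}
Thus, under {\rm(H$_1$)} and {\rm(H$_2$)}, assertions {\rm(a)--(f$_2$)} hold for all sets of finite inner capacity if and only if $\kappa$ satisfies both maximum principles.
\end{theorem}

G.~Choquet \cite{Ch} proved that the Newtonian and Green capacities are {\it strongly subadditive}, that is,
\begin{equation}\label{ssa}
c(K_1\cup K_2)+c(K_1\cap K_2)\le c(K_1)+c(K_2)\quad\text{for all compact $K_1,K_2$}.
\end{equation}
His argument uses both maximum principles. Our method shows that the second of them can be recovered from this inequality.

\begin{theorem}\label{th-ssa}
Let a perfect kernel satisfy {\rm(H$_2$)} and Frostman's maximum principle. Then \eqref{ssa} holds if and only if the domination principle holds nearly everywhere.
\end{theorem}

The logarithmic kernel on a disc is not covered by \cite[Theorem~1.1]{Z}, since it does not in general obey the domination principle \cite[Section~2.3]{Z}. Here the answer depends on the radius.

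\begin{theorem}\label{th-log}
Let $\kappa(z,w)=-\log|z-w|$ on $X=\{z\in\mathbb C:|z|\le r\}$, where $0<r<1$. Then {\rm(b)--(e)} and {\rm(f$_1$)} hold for every $A\subset X$. Each of the following is equivalent to $r\le e^{-2}$: the validity of {\rm(a)} for all $A$; the validity of {\rm(f$_2$)} for all $A$; the domination principle; inequality \eqref{ssa}.\footnote{Here $c=1/\log(1/{\rm cap})$, where ${\rm cap}$ is the logarithmic capacity. Compare with Renggli's inequality ${\rm cap}(K_1\cup K_2)\,{\rm cap}(K_1\cap K_2)\le{\rm cap}(K_1)\,{\rm cap}(K_2)$, valid in the whole plane \cite{R}.}
\end{theorem}

\begin{remark}
The direct assertions of Theorem~\ref{main} have short proofs. Of these, (f$_1$) was already known for all perfect kernels \cite[Theorem~8.1]{Z}. When $\E^+_A$ is strongly closed, so were (b)--(d), as well as (e) under Frostman's principle; see \cite[Theorem~7.2]{Z} and, for quasicompact sets, \cite[Theorem~2.1]{F2}. The converse in (II) is a version of a theorem of N.~Ninomiya \cite{N}, who also showed that the domination principle is equivalent to the possibility of sweeping measures onto compact sets. The principal novelty here is the converse in (III), where information is available on equilibrium measures only.
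\end{remark}

\begin{remark}
Each direct assertion covers kernels outside the scope of \cite[Theorem~1.1]{Z}. Part (I) applies to the Riesz kernels $|x-y|^{\alpha-n}$ of order $2<\alpha<n$, and (II) to the logarithmic kernel for every $r<1$. Part (III) applies to $w(x)w(y)|x-y|^{2-n}$ on $\mathbb R^n$, $n\ge3$, for any continuous $w>0$. Indeed, the substitution $\mu\mapsto w\mu$ preserves perfectness and domination, while Frostman's principle fails if $w(x)|x|^{2-n}$ is unbounded at infinity.
\end{remark}

\begin{remark}
The direct assertions have {\it outer\/} counterparts for every set of finite outer capacity in every locally compact space (Theorem~\ref{th-out}). The outer characterizations in \cite[Section~10]{Z} concern Borel sets in $\sigma$-compact, perfectly normal spaces.
\end{remark}

\section{Some basic facts on perfect kernels}\label{s-pre}

Our conventions are those of \cite{F1,Z}. A {\it kernel\/} is a symmetric, lower semicontinuous (l.s.c.) function $\kappa:X\times X\to(-\infty,\infty]$, which may take negative values only if $X$ is compact. We fix $q\ge0$ with $\kappa\ge-q$, taking $q=0$ for noncompact $X$. Measures are Radon measures; $S(\mu)$ is the support of $\mu$, $\mu|_B$ its trace on $B$, and $\varepsilon_x$ the unit mass at $x$. We put
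\[\kappa\mu(x):=\int\kappa(x,y)\,d\mu(y),\qquad\langle\mu,\nu\rangle:=\int\kappa\mu\,d\nu,\qquad\|\mu\|^2:=\langle\mu,\mu\rangle.\]
On positive measures with the vague topology, $(x,\mu)\mapsto\kappa\mu(x)$ is l.s.c.\ (the {\it principle of descent\/} \cite[Lemma~2.2.1]{F1}), and so is $\mu\mapsto\mu(X)$.

Throughout the paper $\kappa$ is {\it perfect}. This means that $\|\cdot\|$ is a norm on the space $\E$ of signed measures of finite energy, that $\E^+$ is complete in the resulting {\it strong\/} topology, and that strong convergence in $\E^+$ implies vague convergence to the same limit.

The {\it inner capacity\/} $c_*(A)$ is the reciprocal of $\inf\{\|\mu\|^2:\mu\in\E^+_A,\ \mu(X)=1\}$. If it is finite, then
\begin{equation}\label{mass}
\mu(X)\le c_*(A)^{1/2}\|\mu\|\quad\text{for all $\mu\in\E^+_A$},
\end{equation}
as one sees by normalizing the traces of $\mu$ on compact sets. The {\it outer capacity\/} $c^*(A)$ is the infimum of $c_*(D)$ over open $D\supset A$. For compact and open sets the two agree and are denoted by $c$; compact sets have finite capacity. The abbreviations {\it n.e.}\ (nearly everywhere) and {\it q.e.}\ (quasi-everywhere) allow an exceptional set of inner, respectively outer, capacity zero.

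We shall use the following facts from \cite[Section~2.3]{F1} without comment. One has $c_*(A)=0$ if and only if no compact subset of $A$ carries a nonzero measure from $\E^+$. Hence an inequality between Borel functions that holds n.e.\ on $A$ holds $\mu$-a.e.\ for all $\mu\in\E^+_A$.\footnote{We read `$\mu$-a.e.' as `locally $\mu$-a.e.' This affects neither integrals of l.s.c.\ functions, nor the class $\widehat\E'_A$, nor the domination principle, the exceptional sets in the last two being $\mu$-$\sigma$-finite.} In particular, two measures in $\E^+$ whose potentials agree n.e.\ are equal. A countable union of sets of outer capacity zero has outer capacity zero.

\begin{theorem}[{\cite[Theorem~4.1]{F1}, \cite[Theorems~6.1, 8.1]{Z}}]\label{known}
If $c_*(A)<\infty$, then $\Gamma^+_A$ has a unique element $\gamma_A$ of least energy. It satisfies
\[\gamma_A(X)=\|\gamma_A\|^2=c_*(A),\qquad\kappa\gamma_A\le1\ \text{on $S(\gamma_A)$},\]
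and $\gamma_K\to\gamma_A$ strongly and vaguely as $K\uparrow A$. For compact $K$ one has $\gamma_K\in\E^+_K$, and hence $\gamma_A\in\E'_A$.
\end{theorem}

The empty set counts as compact, with $\gamma_\varnothing=0$. {\it Frostman's maximum principle\/} and the {\it domination principle\/} are, respectively, the following implications, required for all $\mu,\nu\in\E^+$:
\begin{align*}
\kappa\mu\le1\ \text{on $S(\mu)$}&\ \Longrightarrow\ \kappa\mu\le1\ \text{on $X$},\\
\kappa\mu\le\kappa\nu\ \text{$\mu$-a.e.}&\ \Longrightarrow\ \kappa\mu\le\kappa\nu\ \text{on $X$}.
\end{align*}
We say that a principle {\it holds nearly everywhere\/} if it holds with `n.e.\ on $X$' in the conclusion.

A strongly closed convex cone $\mathcal C\subset\E^+$ is complete. Each $\mu\in\E^+$ therefore has an orthogonal projection $\mu'\in\mathcal C$, and
\begin{equation}\label{proj}
\langle\mu-\mu',\omega\rangle\le0\ \text{ for all $\omega\in\mathcal C$},\qquad\langle\mu-\mu',\mu'\rangle=0.
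\end{equation}

\begin{lemma}\label{dense}
Let $A\subset X$, and let $\mathcal C\subset\E^+$ be a convex cone containing $0$. If every compact $K\subset A$ with $c(K)>0$ carries a nonzero measure from $\mathcal C$, then $\E^+_A$ lies in the strong closure of $\mathcal C$.
\end{lemma}

\begin{proof}
Project $\mu\in\E^+_A$ onto that closure. By the first relation in \eqref{proj}, no compact subset of $\{\kappa\mu>\kappa\mu'\}$ carries a nonzero measure from $\mathcal C$. Thus $\kappa\mu\le\kappa\mu'$ n.e.\ on $A$, whence $\langle\mu-\mu',\mu\rangle\le0$. The second relation now gives $\|\mu-\mu'\|^2\le0$.
\end{proof}

\section{Characterizations of inner and outer capacitary measures}\label{s-dir}

Here we prove the direct assertions of Theorem~\ref{main} together with their outer counterparts. As Cartan \cite{Ca} did for the Newtonian kernel, define
\[\E''_A:=\bigcap_{D\supset A,\ D\text{ open}}\E'_D,\qquad\Gamma^*_A:=\{\nu\in\E^+:\ \kappa\nu\ge1\ \text{q.e.\ on $A$}\}.\]
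If $c^*(A)<\infty$, the symbol $D\downarrow A$ refers to the downward directed family of the open sets $D\supset A$ of finite capacity.

\begin{theorem}\label{th-out}
Let $A\subset X$ be any set with $c^*(A)<\infty$. Then $\Gamma^*_A$ has a unique element $\gamma^*_A$ of least energy, and $\gamma_D\to\gamma^*_A$ strongly and vaguely as $D\downarrow A$. In {\rm(a)--(e)}, in \eqref{stab}, and in the definition of $\widehat\E'_A$, replace $c_*$, $\gamma_A$, $\E'_A$, $\Gamma^+_A$, `n.e.' by $c^*$, $\gamma^*_A$, $\E''_A$, $\Gamma^*_A$, `q.e.' Then {\rm(b)--(d)} and \eqref{stab} hold, and Frostman's maximum principle implies {\rm(e)}. The domination principle implies {\rm(a)}, as well as
\begin{equation}\label{down}
\kappa\gamma_D\downarrow\kappa\gamma^*_A\quad\text{q.e.\ on $X$ as $D\downarrow A$}.
\end{equation}
\end{theorem}

\subsection{Two lemmas}
The first lemma takes the place of the theory of balayage.

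\begin{lemma}\label{pass}
Let $\mu\in\E'_A$ {\rm(}resp.\ $\mu\in\E''_A${\rm)}, $\nu\in\E^+$, and $t>0$.
\begin{itemize}
\item[{\rm(i)}] If $\kappa\nu\ge t$ n.e.\ {\rm(}resp.\ q.e.{\rm)} on $A$, then $\langle\nu,\mu\rangle\ge t\mu(X)$.
\item[{\rm(ii)}] If $\kappa\nu\le t$ n.e.\ {\rm(}resp.\ q.e.{\rm)} on $A$, then $\kappa\nu\le t$ on $S(\mu)$.
\end{itemize}
\end{lemma}

\begin{proof}
In the inner case both claims are clear for $\mu\in\E^+_A$. They pass to strong limits, because the total mass is vaguely l.s.c.\ and the set $\{\kappa\nu\le t\}$ is closed.

Let now $\mu\in\E''_A$, and let $D$ be open with $c^*(A\setminus D)=0$. Choose open sets $O_n\supset A\setminus D$ with $c(O_n)\to0$, and then $\mu_n\in\E^+_{D\cup O_n}$ with $\|\mu_n-\mu\|\to0$. The traces $\rho_n:=\mu_n|_{X\setminus D}$ belong to $\E^+_{O_n}$. Their norms are bounded: this is obvious if $\kappa\ge0$, while for compact $X$ we have $\|\rho_n\|^2\le\|\mu_n\|^2+q\mu_n(X)^2$ and $\mu_n(X)\to\mu(X)$. By \eqref{mass}, $\rho_n(X)\to0$.

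For (i), take $D:=\{\kappa\nu>t'\}$ with $0<t'<t$, and let $-b\le0$ be a lower bound for $\kappa\nu$. Then
\[\langle\nu,\mu_n\rangle\ge t'\mu_n(X)-(t'+b)\rho_n(X),\]
and we let $n\to\infty$ and $t'\uparrow t$. For (ii), let $\varphi\ge0$ be continuous with compact support in $\{\kappa\nu>t\}$, and take for $D$ the complement of that support. Then $\mu(\varphi)=\lim\rho_n(\varphi)=0$.
\end{proof}

The existence of outer capacitary measures is due to Fuglede; see \cite[Section~4.3]{F1} and \cite[Section~3]{F2}. We prove the form that we need.

\begin{lemma}\label{outer}
If $c^*(A)<\infty$, then $\gamma_D$ converges strongly as $D\downarrow A$. The limit $\gamma^*_A$ belongs to $\E''_A$, is the unique element of least energy in $\Gamma^*_A$, and satisfies
\begin{equation}\label{outprop}
\gamma^*_A(X)=\|\gamma^*_A\|^2=c^*(A),\qquad\kappa\gamma^*_A\le1\ \text{on $S(\gamma^*_A)$}.
\end{equation}
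\end{lemma}

\begin{proof}
For $D'\subset D$, Lemma~\ref{pass}(i) gives $\langle\gamma_D,\gamma_{D'}\rangle\ge c(D')$, so that $\|\gamma_D-\gamma_{D'}\|^2\le c(D)-c(D')$. The net therefore converges strongly and vaguely to some $\gamma=\gamma^*_A\in\E''_A$, and $\gamma(X)\le c^*(A)=\|\gamma\|^2$. If $\kappa\gamma(x)>1$, the principle of descent provides an open $U\ni x$ on which $\kappa\gamma_D>1$ for all sufficiently small $D$. Then $\gamma_D(U)=0$, and hence $\gamma(U)=0$. Thus $\kappa\gamma\le1$ on $S(\gamma)$. It follows that $\|\gamma\|^2\le\gamma(X)$, and \eqref{outprop} is proved.

Let $0<t<1$ and $E:=A\cap\{\kappa\gamma\le t\}$. The preceding paragraph applies to $E$, and $\gamma^*_E\in\E''_E\subset\E'_D$ for every open $D\supset A$. The two parts of Lemma~\ref{pass} give
\[c^*(E)\le\lim_{D\downarrow A}\langle\gamma_D,\gamma^*_E\rangle=\langle\gamma,\gamma^*_E\rangle\le t\,c^*(E).\]
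Hence $c^*(E)=0$ for every $t$, and so $\gamma\in\Gamma^*_A$. Finally, for $\nu\in\Gamma^*_A$ we have $\langle\nu,\gamma\rangle\ge\gamma(X)=\|\gamma\|^2$, whence $\|\nu-\gamma\|^2\le\|\nu\|^2-\|\gamma\|^2$.
\end{proof}

\subsection{Proof of the direct assertions of Theorem~\ref{main}}\label{ss-dir}
Assertion (f$_1$) is part of Theorem~\ref{known}. Let $\mu\in\E'_A$. By Lemma~\ref{pass}(i), $\mu(X)\le\langle\gamma_A,\mu\rangle<\infty$, and expanding $\|\mu-\gamma_A\|^2$ gives \eqref{stab}. Since $G(\gamma_A)=c_*(A)$, (b) follows. We have $\gamma_A\in\widehat\E'_A$, and $\mu(X)\le G(\mu)$ on $\widehat\E'_A$; thus (b) implies (c). The inequalities in (d) hold for $\gamma_A$, and for any $\mu$ they entail $G(\mu)\ge c_*(A)$; thus (b) implies (d).

Suppose that $\mu\in\E'_A$ and $\kappa\mu=1$ n.e.\ on $A$. Then $\|\mu\|^2\le\mu(X)$ by Lemma~\ref{pass}(ii), and $\|\mu\|^2\ge c_*(A)$ because $\mu\in\Gamma^+_A$. By (d), $\mu=\gamma_A$. So the `only if' part of (e) holds for every perfect kernel. Under Frostman's principle $\kappa\gamma_A\le1$ on $X$, which gives the `if' part.

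Assume instead the domination principle, and let $\nu\in\Gamma^+_A$. For compact $K\subset A$ we have $\kappa\gamma_K\le1\le\kappa\nu$ $\gamma_K$-a.e., and therefore $\kappa\gamma_K\le\kappa\nu$ on $X$. By (f$_1$) and descent,
\[\kappa\gamma_A\le\liminf_{K\uparrow A}\kappa\gamma_K\le\kappa\nu\quad\text{on $X$}.\]
As a measure in $\E^+$ is determined by its potential, this proves (a). By (a), $\kappa\gamma_A$ increases with $A$, and the last display with $\nu=\gamma_A$ gives (f$_2$).\qed

\subsection{Proof of Theorem~\ref{th-out}}
In view of Lemmas~\ref{pass} and \ref{outer}, the above proofs of \eqref{stab} and (b)--(e) apply unchanged.

Assume the domination principle. Given $\nu\in\Gamma^*_A$ and $0<t<1$, put $U:=\{\kappa\nu>t\}$. Since $c^*(A\setminus U)=0$, we have $\Gamma^*_{A\cap U}=\Gamma^*_A$, and so $\gamma^*_{A\cap U}=\gamma^*_A$. For open $D\subset U$ of finite capacity, the inner assertion (a) gives $\kappa\gamma_D\le t^{-1}\kappa\nu$. Letting $D\downarrow A\cap U$ and then $t\uparrow1$, we obtain the outer assertion (a) by descent.

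The net $\kappa\gamma_D$ decreases as $D\downarrow A$ to a function $u$. We have $u\ge\kappa\gamma^*_A$ by descent, and $\kappa\gamma^*_A\ge0$ by domination of the zero measure. For rational $0<t<t'$ put $E:=\{\kappa\gamma^*_A\le t\}\cap\{u>t'\}$. This set lies in the open set $\{\kappa\gamma_D>t'\}$, whose capacity is at most $\|\gamma_D\|^2/t'^2$ by the Cauchy--Schwarz inequality. Hence $\gamma^*_E$ exists, and Lemma~\ref{pass} yields
\[t'c^*(E)\le\lim_{D\downarrow A}\langle\gamma_D,\gamma^*_E\rangle=\langle\gamma^*_A,\gamma^*_E\rangle\le t\,c^*(E).\]
Thus $c^*(E)=0$, and \eqref{down} follows.\qed

\section{On the necessity of Frostman's maximum principle}

The next lemma is proved by a duality argument in the manner of Ninomiya \cite{N}. It completes the proof of Theorem~\ref{main}(II), because the set $\{\kappa\mu>1\}$ is open.\footnote{Hypothesis (H$_1$) cannot be dropped. Adjoining an isolated point $x_0$ with $\kappa(x_0,\cdot)\equiv\infty$ changes neither $\E^+$ nor the validity of (a)--(f$_2$) for the Newtonian kernel, but it destroys Frostman's principle.}

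\begin{lemma}
If {\rm(e)} holds for all compact sets, then Frostman's maximum principle holds nearly everywhere.
\end{lemma}

\begin{proof}
Let $K$ and $L\subset\{\kappa\gamma_K>1\}$ be compact. Then $\gamma_K\in\Gamma^+_{K\cup L}\subset\Gamma^+_K$, whence $\gamma_{K\cup L}=\gamma_K$, and (e) forces $c(L)=0$. Thus $\kappa\gamma_K\le1$ n.e.\ on $X$.

Let $\mu\in\E^+$ have compact support $S$, with $\kappa\mu\le1$ on $S$. Take $\omega\in\E^+$ of compact support, and let $\omega'$ be its projection onto the strongly closed cone $\E^+_S$. By \eqref{proj}, $\kappa\omega\le\kappa\omega'$ n.e.\ on $S$, and $\omega'$ is concentrated on $B:=S\cap\{\kappa\omega=\kappa\omega'\}$. Therefore
\[\langle\mu,\omega\rangle\le\langle\mu,\omega'\rangle\le\omega'(X)\le\langle\gamma_B,\omega'\rangle
=\lim_{K\uparrow B}\langle\gamma_K,\omega'\rangle=\lim_{K\uparrow B}\langle\gamma_K,\omega\rangle\le\omega(X).\]
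If $S(\mu)$ is noncompact, then $\kappa\ge0$, and $\langle\mu,\omega\rangle\le\omega(X)$ follows by applying this to the traces of $\mu$ on compact sets. In either case no nonzero $\omega$ is carried by $\{\kappa\mu>1\}$.
\end{proof}

\section{Approximation by equilibrium measures of random sets}\label{s-ice}

In Sects.~\ref{s-ice}--\ref{s-ssa} the perfect kernel $\kappa$ is assumed to satisfy {\it Frostman's maximum principle}.

The difficulty in the converse part of (III) is that equilibrium measures ignore whatever is screened by the set. For the Newtonian kernel, for instance, $\gamma_K$ does not change when the holes of $K$ are filled. We therefore pass to a penalized equilibrium problem, which depends analytically on a parameter and will be seen to have no screening. The purpose of this section is to approximate its solutions by averages of true equilibrium measures.

Let $P$ be the Borel set $\{x:\kappa(x,x)=\infty\}$ of the points of capacity zero.

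\begin{definition}
A measure $m\in\E^+$ is {\it elementary\/} if $S(m)$ is compact, $\kappa m$ is bounded, and $m$ is concentrated on the union of $P$ and a finite set.
\end{definition}

Elementary measures form a convex cone. A compact set $K$ with $c(K)>0$ carries a nonzero one, namely $\gamma_K$ if $K\subset P$, and $\gamma_{\{x\}}$ if there is $x\in K\setminus P$. By Lemma~\ref{dense}, {\it the elementary measures carried by a compact set $K$ are strongly dense in $\E^+_K$}.

Fix an elementary $m$, and let $F\subset X\setminus P$ be the finite set of its atoms. Denote by $(\cdot,\cdot)$ and $|\cdot|_2$ the inner product and the norm of the real space $L^2(m)$, and put
\[Vf:=\kappa(fm),\qquad Jf:=1_Pf,\qquad\Lambda_s:=V+sJ\quad(s>0).\]
Since $\int|\kappa(x,y)|\,dm(y)$ is bounded, Schur's test shows that $V$ is bounded and self-adjoint, and that $fm\in\E$ with $\|fm\|^2=(Vf,f)$. Hence $\Lambda_s$ is positive and injective. It differs from the invertible operator $V+s\,\mathrm{Id}$ by an operator of finite rank, so it is invertible by the Fredholm alternative. Consequently,
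\begin{equation}\label{coer}
(\Lambda_sf,f)\ge a_s|f|_2^2\quad\text{for some $a_s>0$}.
\end{equation}
For a Borel set $B$ and $h\in L^2(m)$, there is thus a unique $f=:T^s_Bh$ in $L^2(m)$ such that, $m$-a.e.,
\[f=0\ \text{ off $B$},\qquad\Lambda_sf=h\ \text{ on $B$}.\]
The operator $T^s_B$ is the inverse of a compression of $\Lambda_s$, extended by zero. It is therefore self-adjoint and real-analytic in $s\in(0,\infty)$. Put $\sigma^s_B:=(T^s_B1)\,m$.

\begin{lemma}\label{soft}
The measure $\sigma^s_B$ is positive, and $\kappa\sigma^s_B\le1$ on $X$.
\end{lemma}

\begin{proof}
By \eqref{coer}, $(\Lambda_sf,f)-2(1,f)$ has a minimizer $f$ among the nonnegative functions vanishing off $B$. It satisfies $\Lambda_sf\ge1$ a.e.\ on $B$, with equality a.e.\ on $\{f>0\}$. Hence $\kappa(fm)\le1$ holds $fm$-a.e., then on $S(fm)$ by lower semicontinuity, and then on $X$ by Frostman's principle. On $\{f=0\}$ we now have $\Lambda_sf=Vf\le1$. So $\Lambda_sf=1$ a.e.\ on $B$, that is, $f=T^s_B1$.
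\end{proof}

\begin{theorem}\label{ice}
Given $s,\eta>0$ and Borel sets $B_1,B_2$, there are finitely many compact sets $K_j\subset S(m)$ and weights $p_j\ge0$ with $\sum p_j=1$ such that, both for $B=B_1$ and for $B=B_2$, the sets $K_j\cap B$ are compact and
\[\Bigl\|\sum_jp_j\gamma_{K_j\cap B}-\sigma^s_B\Bigr\|<\eta.\]
\end{theorem}

\begin{remark}
That a cloud of small conductors acts like a penalization is the `crushed ice' phenomenon; see Kac \cite{K}, Rauch and Taylor \cite{RT}, Dal Maso and Mosco \cite{DM}, and Baxter et al.\ \cite{BJ,BN}. We borrow this idea. Those works deal with elliptic operators or Markov processes, for which domination is available from the start. Since it is not available here, a separate proof is needed.
\end{remark}

\subsection{Proof of Theorem~\ref{ice}}
Put $S:=S(m)$ and $m_0:=s^{-1}m|_P$. Let $B$ be either of $B_1,B_2$, and write $\sigma:=\sigma^s_B$, $\alpha:=\sigma|_F$, $h:=1-\kappa\sigma$. By Lemma~\ref{soft}, $h$ is nonnegative and bounded. The definition of $\sigma$ says that $\sigma=\alpha+h\,m_0|_B$ and that $h=0$ on $F\cap B$. Integrating $h$ against $\sigma$ gives
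\begin{equation}\label{id}
\sigma(X)=\|\sigma\|^2+\int_Bh^2\,dm_0.
\end{equation}
Fix a small $\delta>0$. The constants $C$, and those implied by $O(\cdot)$, depend only on $\kappa,m,s,B_1,B_2$.

\smallskip
{\it Step 1: discretization.} Since $\kappa$ is l.s.c., there is a continuous function $k$ on $S\times S$ with $-q\le k\le\kappa$ and $\int(\kappa-k)\,d(m\otimes m)<\delta$. We write $k\sigma$ for the corresponding potential on $S$. As $\sigma\le Cm$,
\begin{equation}\label{kk}
\int(\kappa\sigma-k\sigma)\,dm\le C\delta.
\end{equation}
The integrand is nonnegative, so in particular $k\sigma\ge1-C\delta$ on $F\cap B$.

Split $S\cap P$ into finitely many nonempty Borel cells $Q$ so that, for both choices of $B$, each cell lies in $B$ or is disjoint from it, and $k\sigma$ oscillates by at most $\delta$ on each cell. Define
\[h_Q:=\sup_Q\,(1-k\sigma),\qquad\tilde h:=\sum_{Q\subset B}h_Q1_Q,\qquad\tilde\sigma:=\alpha+\tilde h\,m_0.\]
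On the cells contained in $B$ we have $0\le h\le\tilde h\le C$ and $\tilde h-h\le\kappa\sigma-k\sigma+\delta$. By \eqref{kk}, $\tilde\sigma-\sigma$ is a positive measure of mass $O(\delta)$. Also $\tilde\sigma\le Cm$, so the potentials of $\sigma$ and $\tilde\sigma$ are bounded in modulus by $C$. Together with \eqref{id}, this gives $\|\tilde\sigma-\sigma\|^2=O(\delta)$ and
\begin{equation}\label{tilde}
\tilde\sigma(X)=\sigma(X)+O(\delta),\qquad\|\tilde\sigma\|^2+\int\tilde h^2\,dm_0=\sigma(X)+O(\delta).
\end{equation}
Since $k\ge-q$, we also have $k\tilde\sigma\ge k\sigma-C\delta$, and hence
\begin{equation}\label{super}
h_Q+k\tilde\sigma\ge1-C\delta\ \text{ on each $Q\subset B$},\qquad k\tilde\sigma\ge1-C\delta\ \text{ on $F\cap B$}.
\end{equation}

{\it Step 2: the random set.} Let $n\in\mathbb N$. Every compact $K\subset P$ with $c(K)>0$ contains a compact $L$ with $0<c(L)\le1/n$. Indeed, a point of $S(\gamma_K)$ has a compact neighborhood $U$ with $\kappa\ge n$ on $U\times U$, and $L:=K\cap U$ will do. By Lemma~\ref{dense}, for each cell $Q$ there is therefore a finite sum
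\[m_{Q,n}=\sum_{i\in I(Q,n)}t_i\gamma_{L_i}\quad\text{with}\quad\bigl\|m_{Q,n}-m_0|_Q\bigr\|<1/n,\]
where $t_i>0$ and the $L_i\subset Q$ are compact with $c(L_i)\le1/n$. The index sets are taken disjoint; the sets $L_i$ may overlap. As $n\to\infty$, $m_{Q,n}\to m_0|_Q$ vaguely on the compact set $S$, so the total masses converge as well.

Let $N_i$ be independent Poisson variables, $N_i$ having mean and variance $t_i$. Define
\[K_n:=F\cup\bigcup_Q\ \bigcup_{i\in I(Q,n),\ N_i\ge1}L_i,\qquad
\tau_n:=\alpha+\sum_{Q\subset B}h_Q\sum_{i\in I(Q,n)}N_i\gamma_{L_i}.\]
The random set $K_n$ takes finitely many values and does not depend on the choice of $B$. Moreover, $K_n\cap B$ is compact and carries $\tau_n$. All expectations of measures below are taken in finite-dimensional subspaces of $\E$. As $n\to\infty$,
\begin{equation}\label{mean}
\Ex\tau_n=\alpha+\sum_{Q\subset B}h_Qm_{Q,n}\to\tilde\sigma\ \text{ strongly},\qquad\Ex\tau_n(X)\to\tilde\sigma(X).
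\end{equation}
Using independence and the equality $\|\gamma_{L_i}\|^2=\gamma_{L_i}(X)$, we also find
\begin{equation}\label{second}
\Ex\|\tau_n\|^2=\|\Ex\tau_n\|^2+\sum_{Q\subset B}h_Q^2\,m_{Q,n}(X)\to\|\tilde\sigma\|^2+\int\tilde h^2\,dm_0.
\end{equation}

{\it Step 3: the capacity of the random set.} For $\varphi\in C(S)$, the variance of $\tau_n(\varphi)$ equals
\[\sum_{Q\subset B}h_Q^2\sum_{i\in I(Q,n)}t_i\,\gamma_{L_i}(\varphi)^2\le\frac Cn\,\max\varphi^2\,\sum_Qm_{Q,n}(X),\]
which tends to $0$. So $\tau_n(\varphi)\to\tilde\sigma(\varphi)$ in probability. The functions $k(x,\cdot)$, $x\in S$, form a compact subset of $C(S)$. Approximating them uniformly by finitely many functions, and taking $\varphi=1$ to control the masses, we conclude that
\begin{equation}\label{unif}
\max_S|k\tau_n-k\tilde\sigma|\to0\quad\text{in probability}.
\end{equation}

If $i\in I(Q,n)$, $Q\subset B$, and $N_i\ge1$, then the measure $\tau_n-h_Q\gamma_{L_i}$ is positive. Hence, n.e.\ on $L_i$,
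\[\kappa\tau_n\ge h_Q\,\kappa\gamma_{L_i}+k(\tau_n-h_Q\gamma_{L_i})\ge h_Q+k\tau_n-Cn^{-1}\max|k|.\]
On $F\cap B$ we simply use $\kappa\tau_n\ge k\tau_n$. By \eqref{super} and \eqref{unif}, the event
\[\kappa\tau_n\ge1-C\delta\quad\text{n.e.\ on $K_n\cap B$}\]
has probability tending to $1$. On this event $(1-C\delta)^{-1}\tau_n\in\Gamma^+_{K_n\cap B}$, and so $c(K_n\cap B)\le(1-C\delta)^{-2}\|\tau_n\|^2$. Off it, $c(K_n\cap B)\le c(S)<\infty$. In view of \eqref{tilde} and \eqref{second},
\begin{equation}\label{cap}
\limsup_{n\to\infty}\Ex c(K_n\cap B)\le\sigma(X)+C\delta.
\end{equation}

{\it Step 4: conclusion.} By Jensen's inequality and \eqref{stab},
\[\|\Ex\gamma_{K_n\cap B}-\Ex\tau_n\|^2\le\Ex\|\gamma_{K_n\cap B}-\tau_n\|^2\le\Ex c(K_n\cap B)-2\,\Ex\tau_n(X)+\Ex\|\tau_n\|^2.\]
The upper limit of the right-hand side is at most $C\delta$, by \eqref{tilde}, \eqref{mean}, \eqref{second}, and \eqref{cap}. Therefore
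\[\limsup_{n\to\infty}\|\Ex\gamma_{K_n\cap B}-\sigma\|\le C\sqrt\delta\]
for both choices of $B$. If $\delta$ is small and $n$ is large, the values of $K_n$ and their probabilities are the required sets and weights.\qed

\section{On the necessity of the domination principle}\label{s-dom}

Consider the monotonicity property
\begin{equation}\label{mon}
\kappa\gamma_K\le\kappa\gamma_{K'}\quad\text{for all compact sets $K\subset K'$}.
\end{equation}
It holds everywhere on $X$ if (a) is valid for compact sets, since $\gamma_{K'}\in\Gamma^+_K$. It also does if (f$_2$) is valid for compact sets. The next theorem therefore completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{conv}
Assume {\rm(H$_2$)}, in addition to Frostman's maximum principle. If the inequality in \eqref{mon} holds everywhere {\rm(}resp.\ n.e.{\rm)} on $X$, then the domination principle holds {\rm(}resp.\ holds nearly everywhere{\rm)}.
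\end{theorem}

\subsection{Two lemmas}
We keep the notation of Sect.~\ref{s-ice} and assume (H$_2$). The first lemma expresses the absence of screening.

\begin{lemma}\label{noscreen}
Let $m$ be elementary and $B$ Borel. For Lebesgue almost every $s>0$, we have $T^s_B1>0$ $m$-a.e.\ on $B$.
\end{lemma}

\begin{proof}
Put $F':=F\cap B$. The measure $\gamma_{F'}$ charges every $x\in F'$. Otherwise it would equal $\gamma_{F'\setminus\{x\}}$ by (e), and the potential of the latter would be $1$ at the point $x$ of positive capacity, contrary to (H$_2$).

Let $f_s:=T^s_B1\ge0$. For $s\ge1$, \eqref{coer} gives
\[a_1|f_s|_2^2+(s-1)|Jf_s|_2^2\le(\Lambda_sf_s,f_s)=(1,f_s).\]
Thus $f_s$ stays bounded in $L^2(m)$ and $Jf_s\to0$ as $s\to\infty$, while $f_s-Jf_s$ lies in a finite-dimensional space. If $f$ is a cluster point of $f_s$, then $fm$ is a positive measure on $F'$ whose potential is $1$ there, so $fm=\gamma_{F'}$ by (e). It follows that $f_s\to f$, and that
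\[1_Ff_s+sJf_s=1_{F'}f_s+1_{B\cap P}(1-Vf_s)\to1_{F'}f+1_{B\cap P}(1-\kappa\gamma_{F'})\]
in $L^2(m)$. By the first paragraph and (H$_2$), the limit is strictly positive a.e.\ on $B$. Hence there is no subset of $B$ of positive measure on which every $f_s$ vanishes a.e.

Near any $s_0>0$ we have $f_s=\sum_l(s-s_0)^lu_l$, where $\sum_l\rho^l|u_l|_2<\infty$ for some $\rho>0$. Then $\sum_l\rho^l|u_l(x)|<\infty$ for a.e.\ $x$. Cover $(0,\infty)$ by countably many such intervals of convergence. For a.e.\ $x$, any two of the resulting power series agree at the rational points of their common interval, and hence throughout it. We obtain a jointly measurable version of $f_s(x)$ that is real-analytic in $s\in(0,\infty)$ for a.e.\ $x$. By the preceding paragraph, for a.e.\ $x\in B$ this function of $s$ is not identically zero, so it has only countably many zeros. Fubini's theorem finishes the proof.
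\end{proof}

The second lemma produces approximate swept measures.

\begin{lemma}\label{sweep}
Let $g:X\to(-\infty,\infty]$ be l.s.c., and suppose that
\begin{equation}\label{gmon}
\int g\,d\gamma_K\le\int g\,d\gamma_{K'}\quad\text{for all compact sets $K\subset K'$}.
\end{equation}
Let $m$ be an elementary measure such that the restriction of $g$ to $S(m)$ is finite and continuous. Then for every $s>0$ the measure $\beta:=(T^s_Xg)\,m$ is positive, and $\kappa\beta\le g$ n.e.\ on $X$.
\end{lemma}

\begin{proof}
Let $B_1\subset B_2$ be Borel sets. Apply \eqref{gmon} to the pairs $K_j\cap B_1\subset K_j\cap B_2$ of Theorem~\ref{ice}, average with the weights $p_j$, and let $\eta\to0$. The averages converge vaguely and are carried by $S(m)$, where $g$ is continuous. Hence
\begin{equation}\label{softmon}
(g,T^s_{B_1}1)\le(g,T^s_{B_2}1)\quad\text{for all $s>0$}.
\end{equation}

We first prove that $f:=T^s_Bg\ge0$ for every Borel set $B$. Let $Z:=B\cap\{f<0\}$ and $v:=T^s_{B\setminus Z}1$. Since $(g,T^s_B1)=(f,1)$ and $(g,v)=(\Lambda_sf,v)=(f,\Lambda_sv)$, inequality \eqref{softmon} gives
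\[0\le(f,1-\Lambda_sv)=\int_Zf\,(1-Vv)\,dm.\]
Here $f<0$ on $Z$, while $1-Vv\ge0$ by Lemma~\ref{soft}. Thus $\Lambda_sv=Vv=1$ a.e.\ on $Z$. This means that $v=T^s_B1$, and so $T^s_B1=0$ a.e.\ on $Z$. By Lemma~\ref{noscreen}, $m(Z)=0$ for almost every $s$. By continuity in $s$, $T^s_Bg\ge0$ for all $s$.

Next we show that
\begin{equation}\label{below}
VT^s_Bg\le g\quad\text{$m$-a.e.\ on $X$}.
\end{equation}
On $B$ we have $Vf=g-sJf\le g$. Put $Y:=\{Vf>g\}\setminus B$ and $f':=T^s_{B\cup Y}g\ge0$. Then $\Lambda_s(f'-f)$ equals $0$ on $B$ and $g-Vf$ on $Y$, whence
\[(\Lambda_s(f'-f),f'-f)=\int_Y(g-Vf)f'\,dm\le0.\]
By \eqref{coer}, $f'=f$. Hence $Vf=g$ a.e.\ on $Y$, that is, $m(Y)=0$.

Finally, suppose that $\{\kappa\beta>g\}$ has positive inner capacity. By Lusin's theorem it contains a compact set $L$ with $c(L)>0$ on which $g$ is finite and continuous. By \eqref{below}, $m(L)=0$. Choose a nonzero elementary measure $\omega$ on $L$, and apply \eqref{below} to the elementary measure $m+\omega$ and the set $B:=X\setminus L$. The trace of $m+\omega$ on $B$ is $m$, so the left-hand side of \eqref{below} is again $\kappa\beta$. We get $\kappa\beta\le g$ $\omega$-a.e., which contradicts the choice of $L$.
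\end{proof}

\subsection{Proof of Theorem~\ref{conv}}
Taking $K=\varnothing$ in \eqref{mon} shows that all equilibrium potentials of compact sets are nonnegative n.e. By Lemma~\ref{dense}, the measures $\gamma_K$ generate a dense subcone of $\E^+$. Hence
\begin{equation}\label{pos}
\langle\lambda,\lambda'\rangle\ge0\quad\text{for all $\lambda,\lambda'\in\E^+$}.
\end{equation}

Let $g:=\kappa\omega$, where $\omega$ is an arbitrary Dirac measure if \eqref{mon} holds everywhere, and an arbitrary element of $\E^+$ if it holds n.e. Then \eqref{gmon} is fulfilled. Also, $g$ is finite n.e., because $\int g\,d\gamma_K<\infty$ for every compact $K$. Given $\mu,\nu\in\E^+$ with $\kappa\mu\le\kappa\nu$ $\mu$-a.e., it suffices in both cases to prove that
\begin{equation}\label{goal}
\int g\,d\mu\le\int g\,d\nu,
\end{equation}
for this says that $\int\kappa\mu\,d\omega\le\int\kappa\nu\,d\omega$.

Let $K\subset\{\kappa\mu\le\kappa\nu\}$ be a compact set on which $g$ is finite and continuous, and put $R:=c(K)^{1/2}\sup_K|g|$. Take an elementary $m\in\E^+_K$, and write $f_s:=T^s_Xg$ and $\beta_s:=f_sm$. By Lemma~\ref{sweep}, $\beta_s\in\E^+_K$, and then \eqref{mass} gives
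\[\|\beta_s\|^2+s|Jf_s|_2^2=\int g\,d\beta_s\le R\|\beta_s\|.\]
Therefore $\|\beta_s\|\le R$ and $s|Jf_s|_2\le R\sqrt s$, so that
\[\langle\beta_s,m\rangle=(g-sJf_s,1)\to\int g\,dm\quad\text{as $s\to0$}.\]
On the other hand, using in turn \eqref{pos}, the choice of $K$, and Lemma~\ref{sweep}, we find
\[\langle\beta_s,\mu|_K\rangle\le\langle\beta_s,\mu\rangle\le\langle\beta_s,\nu\rangle\le\int g\,d\nu.\]
It follows that
\[\int g\,dm\le\int g\,d\nu+R\,\bigl\|m-\mu|_K\bigr\|.\]
Let $m$ tend to $\mu|_K$ strongly, hence vaguely, through elementary measures on $K$. This yields $\int_Kg\,d\mu\le\int g\,d\nu$. The sets $K$ in question form an upward directed family, which exhausts $\mu$ by Lusin's theorem. This proves \eqref{goal}.\qed

\subsection{Hypothesis (H$_2$) cannot be omitted}
On $X=\{0,1,2,3\}$ consider the kernel $\kappa$ below, and let $M$ be its restriction to $Y=\{1,2,3\}$:
\[\kappa=\begin{pmatrix}1&1&1&1\\1&5&2&1\\1&2&5&2\\1&1&2&5\end{pmatrix},\qquad
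M^{-1}=\frac1{88}\begin{pmatrix}21&-8&-1\\-8&24&-8\\-1&-8&21\end{pmatrix}.\]
Subtracting $1$ from all entries of $\kappa$ leaves only a strictly diagonally dominant block on $Y$. So $\kappa$ is strictly positive definite, and hence perfect. It violates the domination principle, because the potentials of $3\varepsilon_0+\varepsilon_2$ and $4\varepsilon_1$ are $(4,5,8,5)$ and $(4,20,8,4)$. We check that (a) and (e) nevertheless hold for every $A$; then so do (f$_2$) and Frostman's principle. Let $\nu\in\Gamma^+_A$.

If $0\in A$, then $\gamma_A=\varepsilon_0$, and $\kappa\nu\ge\nu(X)=\kappa\nu(0)\ge1=\kappa\gamma_A$ on $X$.

If $A\subset Y$, let $v$ be the restriction to $Y$ of either $1$ or $\kappa\nu$; in both cases $M^{-1}v\ge0$. Suppose that $w:=M\gamma_A-v$ has a positive maximum at $x\in Y$. Since $M^{-1}$ has negative off-diagonal entries and positive row sums, $M^{-1}w(x)>0$. Hence $x\in S(\gamma_A)$, where however $w\le0$. Thus $\kappa\gamma_A\le\min\{1,\kappa\nu\}$ on $Y$. At the remaining point, $\kappa\gamma_A(0)=c(A)\le c(Y)=4/11<1$, and therefore $c(A)\le\langle\gamma_A,\nu\rangle\le\nu(X)=\kappa\nu(0)$.

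\section{Strong subadditivity of capacity}\label{s-ssa}

The following lemma needs Frostman's principle but not (H$_2$). Its `if' part is Choquet's argument \cite{Ch}.

\begin{lemma}\label{l-ssa}
Inequality \eqref{ssa} holds if and only if \eqref{mon} holds n.e.\ on $X$.
\end{lemma}

\begin{proof}
For compact $K\subset K'$, (e) gives
\begin{equation}\label{nest}
\langle\gamma_K,\gamma_{K'}\rangle=c(K),\qquad\|\gamma_{K'}-\gamma_K\|^2=c(K')-c(K).
\end{equation}
Given compact sets $K_1,K_2$ and $K\subset K_1\cap K_2$, put $U:=K_1\cup K_2$ and
\[\Delta:=c(K_1)+c(K_2)-c(K)-c(U),\qquad\theta:=\gamma_{K_1}+\gamma_{K_2}-\gamma_K-\gamma_U.\]
Since $c$ is increasing, \eqref{ssa} means that $\Delta\ge0$ for all such triples. From \eqref{nest} we compute
\begin{equation}\label{Delta}
\Delta=\langle\theta,\gamma_U\rangle,\qquad\|\theta\|^2+\Delta=2\langle\gamma_{K_1}-\gamma_K,\gamma_{K_2}-\gamma_K\rangle.
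\end{equation}
If \eqref{mon} holds n.e., then $\kappa\theta=\kappa\gamma_{K_2}-\kappa\gamma_K\ge0$ n.e.\ on $K_1$, and symmetrically $\kappa\theta\ge0$ n.e.\ on $K_2$. Thus $\Delta\ge0$.

Conversely, assume \eqref{ssa}. Let $K\subset K_1$ be compact, put $u:=\kappa\gamma_{K_1}-\kappa\gamma_K$, and let $L\subset\{u<0\}$ be compact. Take $K_2:=K\cup L$. As $u=0$ n.e.\ on $K$, the second identity in \eqref{Delta} gives $\int_Lu\,d\gamma_{K_2}\ge0$, whence $\gamma_{K_2}(L)=0$. By (e), $\gamma_{K_2}=\gamma_K$. Now $\Delta\ge0$ reads $c(U)\le c(K_1)$, and so $\gamma_U=\gamma_{K_1}$ by \eqref{nest}. Therefore $\kappa\gamma_{K_1}=1$ n.e.\ on $L$. But $\kappa\gamma_{K_1}<\kappa\gamma_K\le1$ on $L$, and we conclude that $c(L)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-ssa}}
If the domination principle holds nearly everywhere, so does \eqref{mon}, because $\kappa\gamma_K=\kappa\gamma_{K'}$ $\gamma_K$-a.e. The reverse implication is contained in Theorem~\ref{conv}. It remains to apply Lemma~\ref{l-ssa}.\qed

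\section{The logarithmic kernel on a disc}

This section is devoted to the proof of Theorem~\ref{th-log}. The kernel in question is perfect and satisfies Frostman's principle (see \cite[Section~2.3]{Z}), and it is infinite on the diagonal. Put $W:=\log(1/r)>0$. By Theorems~\ref{main} and \ref{th-ssa}, it is enough to show that the domination principle holds if $W\ge2$, and that it does not even hold nearly everywhere if $W<2$. We regard potentials as functions on all of $\mathbb C$.

\subsection{The case $W\ge2$}
Here $\kappa\ge0$ on $X\times X$. Let $\mu,\nu\in\E^+$ and $\kappa\mu\le\kappa\nu$ $\mu$-a.e. By Lusin's theorem, $\mu$ is exhausted by compact sets $K\subset X\cap\{\kappa\mu\le\kappa\nu\}$ on which $\kappa\mu$ is finite and continuous. On such a set, $\kappa(\mu|_K)$ and $\kappa(\mu-\mu|_K)$ are l.s.c.\ with a continuous sum, so both are continuous. By the continuity principle \cite[Theorem~1.7]{L}, a logarithmic potential that is finite and continuous on the compact support of its measure is continuous on $\mathbb C$. Thus
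\[u:=\kappa(\mu|_K)-\kappa\nu\]
is upper semicontinuous on $\mathbb C$, subharmonic off $K$, and nonpositive on $K$. It suffices to prove that $u\le0$ on $X$.

Suppose that $M:=\max_Xu>0$. Put $a:=\mu(K)-\nu(X)$ and $\rho:=|z|/r$. The function $M-u-a\log\rho$ is harmonic for $1<\rho\le\infty$, takes the value $M-aW$ at infinity, and is nonnegative by the minimum principle. Harnack's inequality gives
\[M-u(z)\ge\frac{\rho-1}{\rho+1}\,(M-aW)+a\log\rho\quad\text{for $\rho>1$}.\]
The right-hand side vanishes at $\rho=1$. Since $M-aW\ge0$ and $W\ge2$, its derivative there is
\[\frac{M-aW}2+a\ge\frac{M-aW}W+a=\frac MW>0.\]
Hence $u<M$ in some annulus $r<|z|<r'$. The set $\{z\in X:u(z)=M\}$ is nonempty, compact, and disjoint from $K$, and it consists of local maxima of $u$ in $\mathbb C$. By the maximum principle for subharmonic functions it is open in $\mathbb C$, which is impossible.

\subsection{The case $W<2$}
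Let $u\in C^\infty(\mathbb C)$ be real, and write $u(re^{i\vartheta})=\sum_n\hat u_ne^{in\vartheta}$. Extend $u|_X$ to the points $z=|z|e^{i\vartheta}$ outside $X$ by
\[\sum_{n\ne0}\hat u_n(r/|z|)^{|n|}e^{in\vartheta}-\hat u_0W^{-1}\log|z|.\]
Applying $-\Delta/2\pi$ to the extended function in the sense of distributions, we get a signed measure $\xi_u$ of total mass $\hat u_0/W$. Inside the disc, $\xi_u$ has the area density $-\Delta u/2\pi$. On the circle, its density with respect to $d\vartheta/2\pi$ is the bounded function
\[b_u(\vartheta)=r\frac{\partial u}{\partial|z|}(re^{i\vartheta})+\sum_n|n|\hat u_ne^{in\vartheta}+\frac{\hat u_0}W.\]
The extended function differs from $\kappa\xi_u$ by a harmonic function on $\mathbb C$ vanishing at infinity, so $\kappa\xi_u=u$ on $X$. If $u$ vanishes near $re^{i\vartheta}$, differentiation of the Poisson integral gives
\begin{equation}\label{dens}
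b_u(\vartheta)=\int_0^{2\pi}\Bigl(\frac1W-\frac1{2\sin^2\frac{\vartheta-\varphi}2}\Bigr)u(re^{i\varphi})\,\frac{d\varphi}{2\pi}.
\end{equation}

Take a small $\eta>0$ and a smooth convex function $\chi\ge0$ on $\mathbb R$ that is positive exactly on $(r-\eta,\infty)$. Put $u_\pm(z):=\chi(\pm\operatorname{Re}z)$ and $\Omega:=X\cap\{u_+>0\}$. As $W<2$, the expression in parentheses in \eqref{dens} is positive for nearly antipodal points. So for small $\eta$, the density $b_{u_-}$ has a positive lower bound on the arc $\Omega\cap\{|z|=r\}$. Inside $\Omega$ we have $\Delta u_-=0$ and $\Delta u_+\ge0$. Consequently, for small $t>0$ the measure
\[\zeta:=t\,\xi_{u_+}-\xi_{u_-}\]
is nonpositive on $\Omega$. Its positive and negative parts $\zeta^\pm$ have bounded potentials on $X$, and hence lie in $\E^+$. The difference $\kappa\zeta^+-\kappa\zeta^-=tu_+-u_-$ is nonpositive on $X\setminus\Omega$, and so $\zeta^+$-a.e. But it is strictly positive on the set $\Omega$, which has positive capacity. This completes the proof of Theorem~\ref{th-log}.\qed

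\begin{thebibliography}{99}

\bibitem{BJ} Baxter, J.R., Jain, N.C.: Asymptotic capacities for finely divided bodies and stopped diffusions. Illinois J. Math. {\bf 31}, 469--495 (1987)

\bibitem{BN} Baxter, J.R., Nielsen Hernandez, M.: Stopping time convergence for processes associated with Dirichlet forms. arXiv:1705.09876

\bibitem{Ca} Cartan, H.: Th\'eorie g\'en\'erale du balayage en potentiel newtonien. Ann. Univ. Grenoble {\bf 22}, 221--280 (1946)

\bibitem{Ch} Choquet, G.: Theory of capacities. Ann. Inst. Fourier {\bf 5}, 131--295 (1954)

\bibitem{DM} Dal Maso, G., Mosco, U.: Wiener's criterion and $\Gamma$-convergence. Appl. Math. Optim. {\bf 15}, 15--63 (1987)

\bibitem{Fr} Frostman, O.: Potentiel d'\'equilibre et capacit\'e des ensembles avec quelques applications \`a la th\'eorie des fonctions. Medd. Lunds Univ. Mat. Sem. {\bf 3}, 1--118 (1935)

\bibitem{F1} Fuglede, B.: On the theory of potentials in locally compact spaces. Acta Math. {\bf 103}, 139--215 (1960)

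\bibitem{F2} Fuglede, B.: Symmetric function kernels and sweeping of measures. Anal. Math. {\bf 42}, 225--259 (2016); arXiv:1605.08660

\bibitem{K} Kac, M.: Probabilistic methods in some problems of scattering theory. Rocky Mountain J. Math. {\bf 4}, 511--537 (1974)

\bibitem{L} Landkof, N.S.: Foundations of Modern Potential Theory. Springer, Berlin (1972)

\bibitem{N} Ninomiya, N.: \'Etude sur la th\'eorie du potentiel pris par rapport au noyau sym\'etrique. J. Inst. Polytech. Osaka City Univ. Ser. A {\bf 8}, 147--179 (1957)

\bibitem{RT} Rauch, J., Taylor, M.: Potential and scattering theory on wildly perturbed domains. J. Funct. Anal. {\bf 18}, 27--59 (1975)

\bibitem{R} Renggli, H.: An inequality for logarithmic capacities. Pacific J. Math. {\bf 11}, 313--314 (1961)

\bibitem{Z} Zorii, N.: On the theory of capacities on locally compact spaces and its interaction with the theory of balayage. arXiv:2202.01996

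\bibitem{Z2} Zorii, N.: Minimum energy problems with external fields on locally compact spaces. arXiv:2207.14342

\bibitem{Z3} Zorii, N.: Balayage of Radon measures of infinite energy on locally compact spaces. arXiv:2406.18161

\bibitem{Z4} Zorii, N.: On Fuglede's problem on pseudo-balayage for signed Radon measures of infinite energy. arXiv:2406.11874

\end{thebibliography}

\end{document}
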